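\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,scale=0.75]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\eps}{\varepsilon}

\title{Recognizing Graphlike $k$-Dissimilarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map $D$ on the $k$-element subsets of a finite set $X$ is called graphlike if there is an edge-weighted graph, with $X$ among its vertices, in which a lightest connected subgraph containing $I$ has weight $D(I)$ for every such subset $I$. For $k=2$ these maps are the metrics. Baldisserri and Rubei asked when a map is graphlike for general $k$, and studied the case $k=|X|-1$. Here we give a characterization for all $k$ and $X$, and we determine the complexity of recognition for each fixed $k$. The graphlike maps with $k=3$ form a convex cone and can be recognized in polynomial time. For every $k\ge4$ convexity fails and recognition is NP-complete. We also show that, for every $k\ge3$, no condition on a bounded number of points characterizes the graphlike maps.
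\end{abstract}

\section{Introduction}

Many methods in classification and network analysis seek a weighted graph that accounts for measurements made on a finite set $X$. Let $G$ be a finite connected graph with positive edge-weights whose vertex set contains $X$. For non-empty $A\subseteq X$, let $\delta_G(A)$ be the least total weight of a connected subgraph of $G$ containing $A$. This is the \emph{Steiner distance} of $A$ (see e.g.\ \cite{COTZ}). For two-element sets it is the shortest-path distance.

A \emph{$k$-dissimilarity} on $X$, where $2\le k\le|X|$, is a real-valued map $D$ on the set $\binom Xk$ of $k$-element subsets of $X$. We call $D$ \emph{graphlike} if it agrees with $\delta_G$ on $\binom Xk$ for some graph $G$ as above. The case $k=2$ was settled by Hakimi and Yau \cite{HY}:

\begin{theorem}\label{thm:HY}
A $2$-dissimilarity is graphlike if and only if it is positive and satisfies the triangle inequality.
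\end{theorem}

Most work on larger $k$ concerns the case in which $G$ is a tree (see e.g.\ \cite{PS}). The question of when a $k$-dissimilarity comes from an arbitrary graph was posed by Baldisserri and Rubei \cite{BR}, who investigated it for $k=|X|-1$. We know of no earlier answer for any $k$ with $3\le k\le|X|-2$.

We answer the question in Theorem~\ref{thm:char}. It says that $D$ is graphlike exactly when it can be extended to the smaller subsets of $X$ so that two conditions hold, each involving at most $k+1$ points. One would like to know whether such an extension can be found efficiently, and whether it can be dispensed with in favour of a local test on $D$ like that in Theorem~\ref{thm:HY}. Our main result decides both points for every $k$. In statements about complexity, $D$ is given as a list of rational numbers.

\begin{theorem}\label{main}
Let $k\ge3$ be fixed.
\begin{enumerate}
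\item[(i)] For every $m\ge k$ there is a $k$-dissimilarity that is not graphlike, although its restriction to every set $Z$ with $k\le|Z|\le m$ is graphlike.
\item[(ii)] If $k\ge4$, it is NP-complete to decide whether a $k$-dissimilarity is graphlike. This remains so when its values lie in a finite set depending only on $k$.
\item[(iii)] If $k=3$, this can be decided in polynomial time, and the graphlike $3$-dissimilarities on a given set form a convex cone.
\end{enumerate}
\end{theorem}

For $k=2$, behaviour as in (i) and (ii) appears once the class of graphs is restricted. Outerplanar metrics admit no bounded-point characterization \cite{CPT}, and planar metrics are hard to recognize \cite{planar}. In Theorem~\ref{main} the graph is unrestricted. The difficulty comes from the Steiner distances of the sets with fewer than $k$ elements, which $D$ constrains but need not determine.

Section~\ref{sec:prelim} collects some facts about weighted graphs and trees, and Section~\ref{sec:char} contains the characterization. In Section~\ref{sec:blocks} we develop a way to construct $k$-dissimilarities that impose prescribed inequalities on Steiner trees. We use it to prove parts (i) and (ii) of Theorem~\ref{main} in Sections~\ref{sec:local} and~\ref{sec:hard}. It also shows that a positive $k$-dissimilarity is graphlike whenever its values differ by a factor of at most $1+1/k$, and that this factor is best possible (Corollary~\ref{cor:ratio}). In the last section we turn to $3$-dissimilarities, for which the characterization becomes an explicit system of linear inequalities, and deduce part (iii).

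\section{Preliminaries on weighted graphs and trees}\label{sec:prelim}

We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$, and we call a two-element set a \emph{pair}. The total weight of a graph $S$ is denoted by $w(S)$.

In constructions we allow parallel edges and edges of weight zero, provided that distinct elements of $X$ are at positive distance. This gives no new maps $\delta_G$. Indeed, we can contract the edges of weight zero, delete loops, and keep only a lightest edge from each parallel class.

For a set $B$ with $|B|\ge2$, a \emph{tree on $B$} is a tree with leaf set $B$, non-negative edge-weights and no vertex of degree two. If $T$ is such a tree and $|B|\ge3$, we let $p_T(x)$ be the weight of the pendant edge at $x\in B$. Then
\begin{equation}\label{eq:pendant}
\delta_T(B-x)=w(T)-p_T(x).
\end{equation}
The \emph{unit star} on $B$ has one interior vertex and all its edges have weight $1$. We shall use the following standard facts.

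\begin{lemma}\label{lem:tree}
Let $T$ be a tree on $B$, where $|B|\ge3$.
\begin{enumerate}
\item[(i)] For each $z\in B$ there is a pair $\{x,y\}\subseteq B-z$ with $\delta_T(\{x,y\})=p_T(x)+p_T(y)$.
\item[(ii)] For each pair $P\subseteq B$ there is a cyclic ordering of $B$ in which the elements of $P$ are consecutive and the distances between consecutive elements add up to $2w(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose an interior vertex whose path to $z$ has as many edges as possible. It is adjacent to two leaves $x,y\neq z$.

(ii) Draw $T$ in the plane with all branches on the same side of the path joining the two elements of $P$. A walk around $T$ visits these two leaves consecutively and traverses each edge twice.
\end{proof}

\section{Characterizing Steiner distances}\label{sec:char}

We first consider maps that are defined on all non-empty sets of size at most $k$. Condition (S1) below is the triangle inequality for diversities of Bryant and Tupper \cite{BT}, and trees that dominate a diversity as in (S2) occur in their treatment of the Steiner tree problem. The proof cuts a Steiner tree at the elements of $X$, as in the classical decomposition into full components \cite{GP}.

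\begin{theorem}\label{thm:char}
Let $2\le k\le|X|$. Let $\delta$ be a map on the non-empty subsets of $X$ of size at most $k$ that is zero on singletons and positive elsewhere. Then $\delta$ is the restriction of some $\delta_G$ if and only if the following conditions hold.
\begin{enumerate}
\item[(S1)] For all $x\in X$ and all disjoint non-empty $A,B\subseteq X$ with $|A\cup B|\le k$,
\[
\delta(A\cup B)\le\delta(A+x)+\delta(B+x).
\]
\item[(S2)] For every $I\subseteq X$ with $2\le|I|\le k$ there is a tree $T_I$ on $I$ such that $w(T_I)=\delta(I)$ and $\delta_{T_I}(A)\ge\delta(A)$ for all non-empty $A\subseteq I$.
\end{enumerate}
Hence a $k$-dissimilarity is graphlike if and only if it extends to such a map $\delta$ satisfying (S1) and (S2).
\end{theorem}

\begin{proof}
Suppose that $\delta$ is the restriction of $\delta_G$. Two connected subgraphs containing $x$ have a connected union, which gives (S1). For (S2), take a copy of a lightest connected subgraph containing $I$. It is a tree whose leaves lie in $I$. Move each element of $I$ that is not a leaf to the end of a new pendant edge of weight zero, and suppress vertices of degree two. The resulting tree $T_I$ has the required properties.

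Conversely, suppose that (S1) and (S2) hold. Form $G$ from disjoint copies of the trees $T_I$ by identifying the leaves that carry the same element of $X$. Then $G$ is connected and $\delta_G\le\delta$. For the opposite inequality we show that $w(S)\ge\delta(I)$ whenever $S$ is a subtree of $G$ containing a set $I\subseteq X$ with $1\le|I|\le k$.

We use induction on the number of edges of $S$. The case $|I|=1$ is trivial, so let $|I|\ge2$. A leaf of $S$ outside $I$ can be deleted, so we may assume that all leaves of $S$ lie in $I$.

If no interior vertex of $S$ lies in $X$, then $S$ is contained in a single tree $T_J$. In this case $I\subseteq J$, and $w(S)\ge\delta_{T_J}(I)\ge\delta(I)$ by (S2).

Otherwise, let $x\in X$ be an interior vertex of $S$. Write $S$ as the union of two subtrees $S_1,S_2$ that meet only in $x$ and have at least one edge each. Let $A$ consist of the elements of $I$ in $S_1$, and put $B=I\setminus A$. Each $S_i$ contains a leaf of $S$, so $A$ and $B$ are non-empty. In particular, $A+x$ and $B+x$ have at most $k$ elements. Induction and (S1) now give
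\[
w(S)=w(S_1)+w(S_2)\ge\delta(A+x)+\delta(B+x)\ge\delta(I).
\]

Thus $\delta_G$ agrees with $\delta$. As $\delta$ is positive on pairs, the edges of weight zero can be removed as in Section~\ref{sec:prelim}.
\end{proof}

\begin{cor}\label{cor:NP}
For fixed $k$, recognizing graphlike $k$-dissimilarities is in NP.
\end{cor}

\begin{proof}
As a certificate take the unweighted trees underlying the $T_I$. There are $O(|X|^k)$ of them, each of bounded size. Once they are fixed, Theorem~\ref{thm:char} asks for values of $\delta$ and edge-weights that satisfy polynomially many linear equations and inequalities, some of them strict. The solvability of such a system can be decided in polynomial time \cite{Sch}.
\end{proof}

\section{Block systems}\label{sec:blocks}

From now on, let $k\ge3$ and put $\eta=1/k^2$. A \emph{block system} on $X$ consists of the following data.
\begin{itemize}
\item A family of $k$-element subsets of $X$, called \emph{blocks}. Two blocks share at most one point, and no three blocks meet pairwise in three distinct points. Each block $B$ has a \emph{weight} $w_B\in[k,k+\eta]$.
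\item A family of \emph{links}. A link is an unordered pair $\{A,A'\}$ of subsets of two distinct blocks with $|A|=2$, $|A'|=k-1$ and $|A\cap A'|=1$. Each link has a \emph{threshold} in $[k+1,k+1+\eta]$.
\end{itemize}

Let $\{A,A'\}$ be a link, with $A\cap A'=\{z\}$. By the conditions on blocks, no block meets both $A-z$ and $A'-z$. So the $k$-element set $A\cup A'$ is not a block, and each of its subsets that lies in a block lies in $A$ or in $A'$. This has the following consequence:
\begin{enumerate}
\item[($*$)] If $A\cup A'=C\cup C'$, where $C$ and $C'$ intersect and each lies in a block, then $\{C,C'\}=\{A,A'\}$.
\end{enumerate}
In particular, distinct links have distinct unions. We can therefore define the \emph{$k$-dissimilarity of the system} by
\[
D(J)=\begin{cases}
w_J,&\text{if $J$ is a block},\\
\theta,&\text{if $J$ is the union of a link with threshold $\theta$},\\
k+\frac12,&\text{otherwise.}
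\end{cases}
\]

Now suppose that, for some of the blocks $B$, we are given a tree $T_B$ on $B$ of weight $w_B$. We call this family \emph{admissible} if
\begin{equation}\label{eq:link}
\delta_{T_B}(A)+\delta_{T_{B'}}(A')\ge\theta
\end{equation}
for every link $\{A,A'\}$ with $A\subseteq B$ and $A'\subseteq B'$ for which both trees are given, where $\theta$ is the threshold of the link. Unless stated otherwise, a family has a tree for every block.

The next lemma reduces questions about $D$ to questions about admissible families.

\begin{lemma}\label{lem:glue}
Let $D$ be the $k$-dissimilarity of a block system on $X$.
\begin{enumerate}
\item[(i)] If $D$ is graphlike, then there is an admissible family.
\item[(ii)] Let $Z\subseteq X$ with $|Z|\ge k$. Suppose that the blocks contained in $Z$ have an admissible family in which all pendant edges have weight at least $1-\eta$. Then the restriction of $D$ to $Z$ is graphlike.
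\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G$ realize $D$, and take the trees $T_B$ given by (S2) for $\delta_G$. The two sets in a link intersect, so
\[
\theta=\delta_G(A\cup A')\le\delta_G(A)+\delta_G(A')\le\delta_{T_B}(A)+\delta_{T_{B'}}(A').
\]

(ii) For each $J\in\binom Zk$ that is not a block, let $T_J$ be the star on $J$ whose edges have weight $D(J)/k\ge1+\frac1{2k}$. Glue all trees $T_J$, $J\in\binom Zk$, along their leaves to obtain a graph $G$. Distinct points of $Z$ are at positive distance in $G$, and $\delta_G(J)\le D(J)$ for all $J\in\binom Zk$.

Fix $J$, and let $S$ be a subtree of $G$ that contains $J$ and has all its leaves in $J$. We must show that $w(S)\ge D(J)$. Let $Y\supseteq J$ be the set of vertices of $S$ in $Z$. Cutting $S$ at these vertices gives pieces $S_1,\dots,S_r$. Each $S_i$ lies in a single tree $T_I$, has a leaf set $A_i\subseteq I$ with $|A_i|\ge2$, and contains $|A_i|$ pendant edges of $T_I$. The incidence graph between $Y$ and the pieces is a tree, so
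\begin{equation}\label{eq:count}
|A_1|+\dots+|A_r|=|Y|+r-1.
\end{equation}

If $r=1$, then $S=T_J$ and $w(S)=D(J)$. If the sum in \eqref{eq:count} is at least $k+2$, then
\[
w(S)\ge(k+2)(1-\eta)\ge k+1+\eta\ge D(J).
\]
The remaining case is $r=2$ and $Y=J$, in which $S$ contains $k+1$ pendant edges. If one of the two pieces lies in the star of a set that is not a block, then
\[
w(S)\ge2\Bigl(1+\frac1{2k}\Bigr)+(k-1)(1-\eta)=k+1+\eta\ge D(J).
\]
So assume that both pieces lie in trees of blocks. If $J$ is not the union of a link, then $w(S)\ge(k+1)(1-\eta)\ge k+\frac12\ge D(J)$. If it is, then by ($*$) that link is $\{A_1,A_2\}$, and \eqref{eq:link} gives $w(S)\ge D(J)$.
\end{proof}

A link bounds only a sum of two unknowns. To bound a single one, we attach further blocks in which any shortfall doubles from one block to the next.

Let $P$ be a pair in a block $B$, let $c\in[2,2+\eta]$, and let $L\ge0$ be an integer. A \emph{tail at $P$ of depth $L$ with bound $c$} is added as follows.
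\begin{enumerate}
\item Choose $z\in P$ and a set $Y$ of $k-1$ new points. Add the block $B'=Y+z$ with weight $k$.
\item For each $y\in Y$, add the link $\{P,B'-y\}$ with threshold $c+k-1$.
\item If $L\ge1$, add a tail of depth $L-1$ with bound $2$ at each pair in $Y$.
\end{enumerate}
Each new block contains exactly one earlier point, so the result is again a block system. Moreover, an admissible family of the original system with $\delta_{T_B}(P)\ge c$ stays admissible if we give every new block its unit star.

\begin{lemma}\label{lem:tail}
If a block system has a tail of depth $L$ with bound $c$ at $P\subseteq B$, then every admissible family satisfies $\delta_{T_B}(P)\ge c-2^{-L}$.
\end{lemma}

\begin{proof}
Write $\delta_{T_B}(P)=c-t$. For each $y\in Y$, Inequality~\eqref{eq:link} gives $\delta_{T_{B'}}(B'-y)\ge k-1+t$. Hence $p_{T_{B'}}(y)\le1-t$ by \eqref{eq:pendant}. Weights are non-negative, so $t\le1$, which proves the case $L=0$.

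Let $L\ge1$. By Lemma~\ref{lem:tree}(i), some pair $Q\subseteq Y$ satisfies $\delta_{T_{B'}}(Q)\le2-2t$. Induction, applied to the tail at $Q$, yields $2t\le2^{-(L-1)}$.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $B$ be a block of a block system, let $A\subseteq B$ with $|A|\in\{2,k-1\}$, let $c\in[|A|,|A|+\eta]$, and let $\tau>0$. The system can be enlarged, by a number of points bounded in terms of $k$ and $\tau$, so that the following hold.
\begin{enumerate}
\item[(i)] Every admissible family of the enlarged system satisfies $\delta_{T_B}(A)\ge c-\tau$.
\item[(ii)] Every admissible family of the original system with $\delta_{T_B}(A)\ge c$ extends by unit stars to an admissible family of the enlarged system.
\end{enumerate}
The number $c$ enters only through the thresholds, which are affine functions of it.
\end{lemma}

\begin{proof}
Choose the least $L\ge0$ with $k2^{-L}\le\tau$. If $|A|=2$, add a tail at $A$ of depth $L$ with bound $c$.

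Otherwise, choose $z\in A$ and add a block $B'$ of weight $k$ consisting of $z$ and $k-1$ new points. Add a tail of depth $L$ with bound $2$ at every pair in $B'$. Finally, choose a pair $P\subseteq B'$ containing $z$ and add the link $\{P,A\}$ with threshold $c+2$. Then (ii) is immediate. In any admissible family, Lemmas~\ref{lem:tree}(ii) and~\ref{lem:tail} give
\[
\delta_{T_{B'}}(P)\le2k-(k-1)(2-2^{-L})\le2+\tau.
\]
Now (i) follows from \eqref{eq:link}.
\end{proof}

We refer to this enlargement as \emph{imposing the bound $c$ on $A$}, with \emph{tolerance} $\tau$.

\section{Failure of $m$-point conditions}\label{sec:local}

The following example proves Theorem~\ref{main}(i).

\begin{exmp}\label{ex:local}
Given $m\ge k$, choose an integer $L$ such that $\eps:=2^{1-L}$ satisfies $2^m\eps\le\eta$. Start with a single block $B_0$ of weight $k$. At each of its pairs, add a tail of depth $L$ with bound $2+\eps$. Let $D$ be the $k$-dissimilarity of this system.

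In an admissible family, every pair in $B_0$ would be at distance at least $2+\eps-2^{-L}>2$ in $T_{B_0}$, by Lemma~\ref{lem:tail}. This contradicts Lemma~\ref{lem:tree}(ii), since $w(T_{B_0})=k$. So $D$ is not graphlike, by Lemma~\ref{lem:glue}(i).

Now let $k\le|Z|\le m$. The blocks form a rooted tree with root $B_0$, in which the parent of a block is the block to which it was attached. If $B_0\subseteq Z$, give it the unit star. Any other block contained in $Z$ has the form $B=Y+z$, with $z$ in its parent. Let $j$ be the largest number such that the $j$ nearest ancestors of $B$ exist and are contained in $Z$, and put $t_B=2^j\eps$. Each block along a chain of descendants brings new points, so $j\le m$ and $\eps\le t_B\le\eta$. Let $T_B$ be the star with weight $1-t_B$ at each point of $Y$ and weight $1+(k-1)t_B$ at $z$. Then $w(T_B)=k$, and
\[
\delta_{T_B}(B-y)=k-1+t_B\quad(y\in Y),\qquad
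\delta_{T_B}(Q)=2-2t_B\quad\Bigl(Q\in\tbinom Y2\Bigr).
\]

Consider a link between a block $B$ and a child $B'$ of $B$, both contained in $Z$. If $B=B_0$, the left-hand side of \eqref{eq:link} is $k+1+t_{B'}$, and the threshold is $k+1+\eps$. Otherwise $t_{B'}=2t_B$, and both sides equal $k+1$. So the family is admissible. By Lemma~\ref{lem:glue}(ii), the restriction of $D$ to $Z$ is graphlike.
\end{exmp}

The example also tells us how close to constant a non-graphlike map can be.

\begin{cor}\label{cor:ratio}
Let $k\ge3$. Every positive $k$-dissimilarity $D$ with $\max D\le(1+1/k)\min D$ is graphlike. This is false for every factor larger than $1+1/k$.
\end{cor}

\begin{proof}
Rescale $D$ so that its values lie in $[k,k+1]$. For every $J\in\binom Xk$, take the star on $J$ with edge-weights $D(J)/k\ge1$, and glue these stars along their leaves. Consider a subtree that contains $J$ and has all its leaves in $J$. By the count \eqref{eq:count}, it is either the star on $J$ or has weight at least $k+1$. So $D$ is graphlike.

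On the other hand, the values in Example~\ref{ex:local} lie in $[k,k+1+\eps]$, and $\eps$ can be made arbitrarily small.
\end{proof}

\section{The case $k\ge4$}\label{sec:hard}

A tree with four or more leaves can have several shapes, and we now use these shapes to encode choices. Fix $k\ge4$ and put
\[
\eps=\frac{\eta}{4k},\qquad\tau=\frac\eps4,\qquad W=k+4(k-3)\eps.
\]
All bounds in this section are imposed with tolerance $\tau$. Since $k+4\eps\le W\le k+\eta-\eps$, the weights, thresholds and bounds used below lie in the permitted ranges.

The \emph{caterpillar} on a sequence $(x_1,\dots,x_k)$ consists of a path $v_2,\dots,v_{k-1}$ with edges of weight $4\eps$, together with the pendant edges $x_1v_2$, $x_kv_{k-1}$ and $x_iv_i$ for $2\le i\le k-1$, each of weight $1$. Its total weight is $W$. The leaves $x_1,x_2$ are at distance $2$, and every other pair among $x_1,\dots,x_{k-1}$ is at distance at least $2+4\eps$.

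\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Corollary~\ref{cor:NP}, only hardness remains to be shown. We reduce from the following problem. Given a graph $H$ whose vertices are partitioned into classes of size two or three, with no edge inside a class, decide whether it has an \emph{independent transversal}, that is, an independent set with one vertex in each class.

This problem is NP-hard by the usual reduction from 3-SAT \cite{GJ}: the classes consist of the literal occurrences in each clause, and complementary occurrences in different clauses are adjacent. The answer does not change if we replace an edge $uv$ by a new class $\{a,b\}$ and the two edges $ua$ and $bv$. After doing this for every edge, we may assume that contracting each class to a vertex gives a simple, triangle-free graph.

\emph{The blocks and links.} For each class take a \emph{class block} $B=\{x_1,\dots,x_k\}$ of weight $W$, these blocks being disjoint. To the vertices $u$ of the class assign distinct pairs $P_u\subseteq\{x_1,x_2,x_3\}$.

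For each edge $uv$ of $H$, with its ends in a fixed order, take an \emph{edge block} $C=\{y_1,\dots,y_k\}$ of weight $W$. Here $y_3\in P_u$ and $y_4\in P_v$, and the other points are new. Add the two links
\[
\{P_u,\,C-y_1\}\quad\text{and}\quad\{P_v,\,C-y_2\},
\]
each with threshold $W+1+\eps$.

This is a block system. Two edge blocks meet at most one common class block, because the contracted graph is simple. So any two blocks share at most one point, and a class block and two edge blocks cannot meet pairwise in three distinct points. Three edge blocks meeting in this way would give a triangle in the contracted graph.

\emph{The bounds.} Using Lemma~\ref{lem:bound}, we impose the following bounds.
\begin{itemize}
\item In a class block $B$: the bound $W-1$ on every set $B-x$, and the bound $2+4\eps$ on every pair in $B-x_k$ that is not of the form $P_u$.
\item In an edge block $C$: the bound $W-1-\eps$ on every set $C-y$, the bound $2$ on $\{y_1,y_2\}$, and the bound $2+3\eps$ on every other pair in $C-y_k$.
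\end{itemize}
Let $D$ be the $k$-dissimilarity of the resulting system. Its ground set has size linear in the size of $H$, and its values lie in a finite set of rationals depending only on $k$. So $D$ can be written down in polynomial time. We claim that $D$ is graphlike if and only if $H$ has an independent transversal.

\emph{From a transversal to a graph.} Suppose that an independent transversal is given. If $u$ is the chosen vertex of a class, give the class block the caterpillar on a sequence that begins with the two points of $P_u$ and ends with $x_k$. This tree meets all bounds of the block. The pair $P_u$ is at distance $2$ in it, while the pairs of the other vertices of the class are at distance at least $2+4\eps$.

Give the block of an edge $uv$ the caterpillar on $(y_1,\dots,y_k)$, with the pendant weights at $(y_1,y_2)$ changed to $(1-\eps,1+\eps)$ if $u$ is chosen, and to $(1+\eps,1-\eps)$ otherwise. This tree has weight $W$ and meets all bounds of the block.

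We check the links. If $u$ is chosen, the left-hand side of \eqref{eq:link} for $\{P_u,C-y_1\}$ is $2+W-(1-\eps)$, which equals the threshold. If $u$ is not chosen, it is at least $2+4\eps+W-(1+\eps)$, which exceeds the threshold. The same computation applies to $\{P_v,C-y_2\}$: if $v$ is chosen, then $u$ is not, and so the pendant weight at $y_2$ is $1-\eps$.

By Lemma~\ref{lem:bound}(ii), the family extends by unit stars to an admissible family of the whole system. All its pendant edges have weight at least $1-\eps\ge1-\eta$. Hence $D$ is graphlike by Lemma~\ref{lem:glue}(ii).

\emph{From a graph to a transversal.} Suppose that $D$ is graphlike. Lemma~\ref{lem:glue}(i) provides an admissible family. By Lemma~\ref{lem:bound}(i), this family meets each imposed bound up to an error of $\tau$.

In a class block $B$, all pendant weights are at most $1+\tau$ by \eqref{eq:pendant}. So Lemma~\ref{lem:tree}(i) gives a pair $P\subseteq B-x_k$ with
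\begin{equation}\label{eq:short}
\delta_{T_B}(P)\le2+2\tau<2+4\eps-\tau.
\end{equation}
It follows that $P=P_u$ for a vertex $u$ of the class. Choose one such vertex in every class.

Assume that both ends of an edge $uv$ are chosen, and let $C$ be the block of this edge. All pendant weights of $T_C$ are at most $1+\eps+\tau$. The pair in $C-y_k$ supplied by Lemma~\ref{lem:tree}(i) is therefore at distance at most $2+2\eps+2\tau<2+3\eps-\tau$. So this pair is $\{y_1,y_2\}$, and
\[
p_{T_C}(y_1)+p_{T_C}(y_2)=\delta_{T_C}(\{y_1,y_2\})\ge2-\tau.
\]
On the other hand, the two links of the edge and \eqref{eq:short} give $\delta_{T_C}(C-y_i)\ge W-1+\eps-2\tau$ for $i=1,2$. By \eqref{eq:pendant},
\[
p_{T_C}(y_1)+p_{T_C}(y_2)\le2-2\eps+4\tau<2-\tau,
\]
a contradiction. Hence the chosen vertices form an independent transversal.
\end{proof}

\begin{remark}\label{rem:convex}
For each $k\ge4$ there is a set on which the graphlike $k$-dissimilarities do not form a convex set. To see this, take one block $B=\{x_1,\dots,x_k\}$ of weight $W$. Impose the bound $W-1$ on every set $B-x$, and a bound $c_P$ on every pair $P\subseteq B-x_k$. For $i\in\{2,3\}$, let $D_i$ be the map obtained by taking $c_P=2$ for $P=\{x_1,x_i\}$ and $c_P=2+4\eps$ for the other pairs. Suitable caterpillars meet these bounds, so $D_2$ and $D_3$ are graphlike. Their average arises from the same system with all $c_P\ge2+2\eps$. If it were graphlike, then as in \eqref{eq:short} some pair in $B-x_k$ would be at distance at most $2+2\tau<2+2\eps-\tau$. This contradicts Lemma~\ref{lem:bound}(i).
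\end{remark}

\section{3-dissimilarities}\label{sec:three}

A tree with three leaves is a star, and its weight is half the sum of the three distances between its leaves. This relation underlies the perimeter models for three-way data (see e.g.\ \cite{CF}). Herrmann, Huber, Moulton and Spillner \cite{HHMS} used it to test whether a $3$-dissimilarity comes from a tree, by passing to an auxiliary $2$-dissimilarity. We apply the same device to graphs, where the relation becomes an inequality. For brevity we omit set brackets in the arguments of maps.

\begin{theorem}\label{thm:three}
A $3$-dissimilarity $D$ on $X$ is graphlike if and only if there is a metric $d$ on $X$ such that
\begin{equation}\label{eq:three}
\tfrac12\bigl(d(x,y)+d(x,z)+d(y,z)\bigr)\le D(x,y,z)\le d(x,y)+d(x,z)
\end{equation}
for all distinct $x,y,z\in X$, and
\begin{equation}\label{eq:four}
D(x,y,z)\le D(x,y,u)+d(u,z)
\end{equation}
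for all distinct $x,y,z,u\in X$.
\end{theorem}

\begin{proof}
An extension of $D$ as in Theorem~\ref{thm:char} is given by a positive map $d$ on pairs. Note that $D$ is positive whenever \eqref{eq:three} holds.

For $|A\cup B|=2$, Condition (S1) is the triangle inequality for $d$. For $A=\{x,y\}$ and $B=\{z\}$, its meaning depends on the additional point. If that point lies in $A$, we obtain the upper bound in \eqref{eq:three}. If it equals $z$, the condition is trivial. Otherwise we obtain \eqref{eq:four}.

Condition (S2) always holds for pairs. For $I=\{x,y,z\}$ it asks for non-negative numbers $p_x,p_y,p_z$ with sum $D(x,y,z)$ such that
\[
p_x+p_y\ge d(x,y),\qquad p_x+p_z\ge d(x,z),\qquad p_y+p_z\ge d(y,z).
\]
Adding these inequalities gives the lower bound in \eqref{eq:three}. Conversely, suppose that $d$ is a metric satisfying this bound. Put $p_x=\frac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)$, and define $p_y$ and $p_z$ symmetrically. These numbers are non-negative and satisfy the three inequalities with equality. Their sum is at most $D(x,y,z)$, so increasing one of them gives the required star.
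\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Together with $d>0$ and the triangle inequality, Conditions \eqref{eq:three} and \eqref{eq:four} form a system of $O(|X|^4)$ homogeneous linear inequalities in $(D,d)$. Its solution set is a convex cone, and so is the projection of this set to the coordinates of $D$. For given $D$, the existence of a solution $d$ can be decided in polynomial time \cite{Sch}.
\end{proof}

In particular, the sum of two graphlike $3$-dissimilarities on $X$ is graphlike, whereas Remark~\ref{rem:convex} shows that this can fail for every larger $k$. Eliminating $d$ from Theorem~\ref{thm:three} gives, for each $X$, finitely many linear inequalities in $D$ alone. By Example~\ref{ex:local}, any such description must contain inequalities that involve arbitrarily many points as $|X|$ grows.

\end{document}
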